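\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sC}{\mathsf C}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Localization for positive bidiagonal factorizations]{Anderson Localization for Positive Bidiagonal Factorizations:\\ Point Spectrum, Decay of Eigenvectors, and Natural Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B80, 42C05; Secondary 15B48, 37H15, 40A15, 60K37}
\keywords{positive bidiagonal factorization; Anderson localization; mixed-type multiple orthogonality; non-self-adjoint random operator; Weyl matrix}

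\begin{abstract}
A bounded banded matrix with a positive bidiagonal factorization (PBF)
\[
T=L_1\cdots L_pU_q\cdots U_1
\]
has a matrix of spectral measures on the half-line, although in general no diagonal similarity makes it symmetric. The type of these measures is determined here for random coefficients and arbitrary $p$ and $q$. Two models are treated: factors with independent rows, and a non-symmetrizable totally nonnegative Toeplitz matrix with a weak independent diagonal potential. The factor entries are bounded away from zero and infinity. No regularity of the laws is required, so Bernoulli disorder is included.

First, the spectral matrix is almost surely pure point. Second, outside a finite set of energies, the right and left eigenvectors have exponential rates given by the two central Lyapunov exponents, and their product decays exponentially. Third, the atoms are dense in explicit intervals, which are natural boundaries of the Weyl matrix.

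Self-adjointness is replaced by two consequences of total positivity. The leading partial traces of every spectral projection are nonnegative, and at each positive energy the recurrence of order $p+q$ has a uniformly separated invariant plane.
\end{abstract}

\maketitle

\section{Introduction}

Favard's theorem attaches a measure to a Jacobi matrix. Spectral theory then asks how the nature of that measure depends on the coefficients. Constant coefficients produce a density. Independent random coefficients, as in the Stieltjes continued fraction of Dyson's disordered chain \cite{Dyson}, produce point masses and exponentially decaying eigenvectors. This is Anderson localization.

In mixed-type multiple orthogonality, the Jacobi matrix is replaced by a semi-infinite product $T=L_1\cdots L_pU_q\cdots U_1$ of positive lower and upper bidiagonal factors, with $p,q\ge1$. Put $M=p+q$ and number the factors from the right, $T=G_{M-1}\cdots G_0$, so that
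\[
(G_jy)_n=a_{j,n}y_n+b_{j,n}y_{n+1}\quad(j<q),\qquad
(G_jy)_n=a_{j,n}y_{n-1}+b_{j,n}y_n\quad(j\ge q),
\]
with $n\ge0$ and $y_{-1}=0$. The PBF is called \emph{uniform} if all $a_{j,n},b_{j,n}$ lie in a fixed interval $[\kappa^{-1},\kappa]$. The normalization of \cite{Manas} is $b_{j,n}=1$.

The Favard theorem of Branquinho, Foulqui\'e-Moreno and Ma\~nas \cite{BFM} provides compactly supported finite signed measures $E_{mn}$ on $[0,\infty)$ such that
\begin{equation}\label{eq:moments}
(T^k)_{mn}=\int x^k\dd E_{mn}(x),\qquad k,m,n\ge0 .
\end{equation}
The measure $\mu=E_{00}$ is a probability measure. Up to constant triangular factors, the leading $q\times p$ block of $E$ is the matrix $\Psi$ of orthogonality measures. Its Stieltjes transform is the Weyl matrix, which Ma\~nas \cite{Manas} expands in a matrix continued fraction built from the individual factors.

These results establish the existence of $\Psi$ but do not determine its type. Three questions arise when the coefficients are random. Is $\Psi$ pure point? In what sense are the eigenvectors localized? Where do the atoms lie? They are answered here for two models.

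\begin{enumerate}[leftmargin=*]
\item[(F)] \emph{Independent factors.} The pairs $(a_{j,n},b_{j,n})\in[\kappa^{-1},\kappa]^2$ are independent. For $n\ge1$ their law depends only on $j$. For at least one $j$, the ratio $a_{j,1}/b_{j,1}$ is not almost surely constant.

\item[(A)] \emph{Anderson model.} Here $T_{mn}=g_{n-m}+V_n\delta_{mn}$, where $g(z)=\sum_{k=-p}^qg_kz^k$ and the $V_n$ are bounded, nonconstant, independent and identically distributed. Almost surely $T$ has a uniform PBF with a nonrandom $\kappa$. Moreover, $g(c/z)\not\equiv g(z)$ for every $c\ne0$.
\end{enumerate}

In the normalization of \cite{Manas}, the last condition in (F) says only that the factors are not all deterministic. The last condition in (A) excludes the symmetrizable case and is automatic if $p\ne q$. The PBF required in (A) exists for weak disorder whenever $g_q>0$ and $z^pg(z)$ has $M$ distinct negative zeros. Indeed, the Toeplitz stability theorem of \cite{ManasBTP} states that every sufficiently small perturbation within the band then has a PBF uniformly close to a fixed uniform one.

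Let $\gamma_1(x)\ge\dots\ge\gamma_M(x)$ be the Lyapunov exponents of the recurrence $TX=xX$, and put $\gamma=\gamma_q-\gamma_{q+1}$. The main results hold almost surely in both models.

\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item \emph{The spectral matrix is pure point.} Every positive atom $\lambda$ of $\mu$ carries a right eigenvector $X(\lambda)$ and a left eigenvector $Y(\lambda)$, and
\[
(T^k)_{mn}=\sum_{\lambda>0}\lambda^k\mu(\{\lambda\})X_m(\lambda)Y_n(\lambda),\qquad k\ge1
\]
(Theorem~\ref{thm:main}(i)).

\item \emph{The eigenvectors are exponentially localized.} Outside a finite set of energies, $\gamma$ is positive, and $X(\lambda)$ and $Y(\lambda)$ have the exact exponential rates $\gamma_{q+1}(\lambda)$ and $-\gamma_q(\lambda)$. After a diagonal similarity depending on $\lambda$, both decay at rate $\gamma(\lambda)/2$. The eigenfunction correlator also decays exponentially (Theorem~\ref{thm:main}(ii) and (iii)).

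\item \emph{The atoms are dense in intervals.} The Weyl matrix cannot be continued across these intervals (Theorem~\ref{thm:support}). If $b_{j,n}=1$ and the $a_{j,n}$ have a common law with maximum $c$, then $\supp\mu=[0,c^qM^M/(p^pq^q)]$ (Corollary~\ref{cor:interval}).
\end{enumerate}

The main obstacle is the lack of a spectral theorem. For a self-adjoint matrix the diagonal measures $E_{nn}$ are probability measures, and this bounds the generalized eigenvectors polynomially. Here they are signed, and most solutions grow exponentially for reasons unrelated to disorder. Theorem~\ref{thm:apriori} supplies the missing bound for every uniform PBF, random or not.

The earlier work falls into three groups. In multiple orthogonality, the spectral measures have been analyzed for two-diagonal Hessenberg matrices that are periodic or summable perturbations of constant ones \cite{AKS,DL}. They are also known for Toeplitz PBFs with finite boundary changes \cite{ManasBTP}, and for the Pi\~neiro and Jacobi-like families \cite{Manas}. All of these have absolutely continuous parts. Random banded matrices are studied in \cite{KLP}, where the results concern averaged spectral data.

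For self-adjoint operators, localization on the one-dimensional lattice was proved in \cite{KS}, for singular laws in \cite{CKM}, and on strips in \cite{KLS}. Section~\ref{sec:random} follows the single-scale method of Jitomirskaya--Zhu \cite{JZ} and Macera--Sodin \cite{MS}. The device of testing resonant sets at their endpoints is taken from the latter. The non-self-adjoint Hatano--Nelson model \cite{HN,GK} reduces on the half-line to a self-adjoint one by a diagonal similarity. No such reduction is available here. To our knowledge, localization has not previously been proved for any non-symmetrizable PBF.

Finally, the two positivity mechanisms have antecedents. Positivity of alternate compound matrices underlies the planar Floquet spaces of cyclic feedback systems \cite{MPS}. The same alternation appears in total positivity for loop groups \cite{LP} and in the generalized eigenvalues of \cite{DL}. For symmetric matrices, the sign pattern in the proof of Lemma~\ref{lem:trace} is expressed by the twist map of Bloch and Karp \cite{BK}.

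Section~\ref{sec:finite} proves the positivity of partial traces. Section~\ref{sec:plane} constructs the invariant plane and derives the a priori inequality. Section~\ref{sec:random} contains the probabilistic estimates, and Section~\ref{sec:loc} proves localization. Section~\ref{sec:support} locates the atoms.

\section{Finite sections and partial traces}\label{sec:finite}

This section resolves the eigenvalue equation into its bidiagonal steps. It then shows that a normalized pair of eigenvectors generates nonnegative quantities at every site and every factor.

Write $[k]=\{0,\dots,k-1\}$. A \emph{box} is an integer interval $J=[m,n)$. Let $T_J$ be the product of the principal submatrices of the factors on $J$, and put $T_N=T_{[0,N)}$. A matrix is totally nonnegative (TN) if all its minors are nonnegative. It is \emph{oscillatory} if, in addition, some power has only positive minors.

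The matrix $T_J$ and the cyclic permutations of its factors are nonsingular and TN, with positive first sub- and superdiagonals. They are therefore oscillatory. Their eigenvalues are positive and simple, and the first and last entries of their eigenvectors are nonzero \cite{GKr}.

\subsection{Factor-resolved solutions}

A \emph{right solution} $y$ and a \emph{left solution} $w$ at energy $x>0$ are families of column and row sequences satisfying
\[
y^{j+1}=G_jy^j,\quad y^M=xy^0,\qquad\qquad w^j=w^{j+1}G_j,\quad w^0=xw^M .
\]
The values $y^j_{-1}$ for $j\ge q$ are free unless the left boundary condition $y^j_{-1}=0$ is imposed. The \emph{state} of $y$ at $n$ is $s_n\in\R^M$, where $s_n(j)=y^j_n$ for $j<q$ and $s_n(j)=y^j_{n-1}$ for $j\ge q$. For both types of factor,
\begin{equation}\label{eq:row}
y^{j+1}_n=a_{j,n}s_n(j)+b_{j,n}s_{n+1}(j).
\end{equation}
With $w^j_{-1}=0$, define the fluxes
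\[
\phi^j_n=b_{j,n-1}w^{j+1}_{n-1}s_n(j)\quad(j<q),\qquad
\phi^j_n=-a_{j,n}w^{j+1}_ns_n(j)\quad(j\ge q).
\]
Substitution of the two equations for $G_j$ gives
\begin{equation}\label{eq:flux}
\phi^j_{n+1}-\phi^j_n=w^{j+1}_ny^{j+1}_n-w^j_ny^j_n .
\end{equation}
Summing over $j$ shows that $\sum_j\phi^j_n$ does not depend on $n$. Thus $w$ defines a linear functional $r_n$ on the states at $n$ that is constant along right solutions. Conversely, every such family of functionals whose initial member vanishes on the first $q$ coordinate vectors comes from a left solution.

\subsection{Positivity of the partial traces}

\begin{lemma}[Partial traces of spectral projections]\label{lem:trace}
Let $P(\lambda)$ be the spectral projections of an oscillatory matrix of order $N$. For $n\le N$, put $\Pi_n(\lambda)=\sum_{k<n}P_{kk}(\lambda)$. Then $\Pi_n(\lambda)\ge0$ and $\sum_\lambda\Pi_n(\lambda)=n$.
\end{lemma}

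\begin{proof}
The second assertion holds because the projections sum to the identity.

Let the columns of $W$ be right eigenvectors, ordered by decreasing eigenvalue. Write $W(S,S')$ for the minor with rows $S$ and columns $S'$. Apply the Perron theorem to the compound matrices of a power with positive minors. It shows that the signs of the columns can be chosen so that
\[
W(S,[k])>0,\qquad W^{-1}([k],S)>0\qquad(|S|=k).
\]
Factor $W=LR$ and $W^{-1}=L'U$. Here $L,L'$ are lower triangular, $R,U$ are upper triangular, $L$ and $U$ have unit diagonal, and $R$ and $L'$ have positive diagonal. All minors $L(S,[k])$ and $U([k],S)$ are positive, so $L$ and $U$ are TN \cite{Cryer}.

The identity $W^{-1}W=I$ reads $UL=(L')^{-1}R^{-1}$. The triangular factors of a nonsingular TN matrix are TN \cite{Cryer}, so $(L')^{-1}$ and $R^{-1}$ are TN. By Jacobi's formula for the minors of an inverse, the numbers
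\[
W([n],S)=R([n],S),\qquad W^{-1}(S,[n])=L'(S,[n])
\]
both have the weak sign $(-1)^{\sum S+\sum[n]}$. Their product is therefore nonnegative.

Let $\lambda$ correspond to column $i$. The leading minor of order $n$ of $I+tP(\lambda)=W(I+te_ie_i^{\mathsf T})W^{-1}$ equals $1+t\Pi_n(\lambda)$. The Cauchy--Binet formula now gives
\[
\Pi_n(\lambda)=\sum_{S\ni i}W([n],S)\,W^{-1}(S,[n])\ge0 .\qedhere
\]
\end{proof}

An eigenvalue $\lambda$ of $T_N$ gives a right and a left solution with $y^j,w^j\in\R^N$, extended by zero. The number $w^jy^j$ does not depend on $j$; normalize it to be $1$. Each pair $y^j,w^j$ consists of eigenvectors of a cyclic product. By Lemma~\ref{lem:trace}, the numbers $\Pi^j_n=\sum_{k<n}w^j_ky^j_k$ are nonnegative and sum to $n$ over $\lambda$. By \eqref{eq:flux}, $\phi^j_n=\Pi^{j+1}_n-\Pi^j_n$. Consequently,
\begin{equation}\label{eq:sums}
\sum_\lambda|w^j_ny^j_n|\le2n+1,\qquad \sum_\lambda|\phi^j_n|\le2n .
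\end{equation}
Let $\mu_N$ be the probability measure with mass $w^0_0y^0_0$ at each $\lambda$. Its support lies in $[0,(2\kappa)^M]$ and its moments stabilize as $N\to\infty$. Hence $\mu_N\to\mu$ weakly.

\section{The central plane and the a priori inequality}\label{sec:plane}

This section is deterministic. Fix a uniform PBF and a compact interval $I\subset(0,\infty)$. The constants in $\lesssim$ and $\asymp$ depend only on $p,q,\kappa$ and $I$, and $x$ ranges over $I$.

\subsection{Transfer matrices and their compounds}

Use the signed state $\sigma_n(j)=(-1)^{n+\min(j,q-1)}s_n(j)$, and regard $r_n$ as a functional of $\sigma_n$. By \eqref{eq:row}, $\sigma_{n+1}$ is obtained from $\sigma_n$ by the \emph{steps}
\begin{equation}\label{eq:step}
\sigma(j)\longleftarrow\frac{a_{j,n}\sigma(j)+\sigma(j+1)}{b_{j,n}},\qquad \sigma(M):=(-1)^qx\,\sigma(0),
\end{equation}
performed in the order $j=M-1,\dots,q,0,\dots,q-1$. Write $\sigma_{n+1}=B_n(x)\sigma_n$ and $B_{[m,n)}=B_{n-1}\cdots B_m$. The steps and their inverses are uniformly bounded.

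\begin{lemma}[Positive compounds]\label{lem:cone}
Let $k=q\pm1$. The entries of $\Lambda^k$ of a product of consecutive steps are polynomials in $x$ with nonnegative coefficients. There is $m_0=m_0(M)$ such that, for products of at least $m_0M$ steps, these entries are positive and mutually comparable.
\end{lemma}

\begin{proof}
The compound of step $j$ has diagonal entries $\asymp1$. Its off-diagonal entries correspond to replacing $j+1$ by $j$, modulo $M$, in a $k$-subset. They equal $1/b_{j,n}$ for $j<M-1$. For $j=M-1$ they equal $(-1)^{k-1}(-1)^qx/b_{j,n}=x/b_{j,n}$.

Such moves lead from any $k$-subset to any other. Hence all entries are $\asymp1$ for products of a suitable fixed length. A product of at least twice that length has the form $Q_1QQ_2$, where $Q\ge0$ and all entries of $Q_1,Q_2$ are $\asymp1$. Each of its entries is comparable to the sum of the entries of $Q$.
\end{proof}

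Let $e_{[k]}=e_0\wedge\dots\wedge e_{k-1}$, and let $e^{[k]}$ be the dual form. Fix $N\ge4m_0$ and, for $0\le n\le N$, put
\begin{align*}
\alpha_n&=\Lambda^{q-1}B_{[0,n)}e_{[q-1]},&\omega_n&=\Lambda^{q}B_{[0,n)}e_{[q]},&\beta_n&=\Lambda^{q+1}B_{[0,n)}e_{[q+1]},\\
\alpha^*_n&=e^{[q-1]}\Lambda^{q-1}B_{[n,N)},&\omega^*_n&=e^{[q]}\Lambda^{q}B_{[n,N)},&\beta^*_n&=e^{[q+1]}\Lambda^{q+1}B_{[n,N)}.
\end{align*}
The multivectors $\alpha_n,\omega_n,\beta_n$ represent subspaces $\sL^-_n\subset\sL_n\subset\sL^+_n$. The forms $\alpha^*_n,\omega^*_n,\beta^*_n$ have kernels $\sR^+_n\supset\sR_n\supset\sR^-_n$, of dimensions $p+1,p,p-1$. The spaces $\sL_n$ and $\sR_n$ express the two boundary conditions of $T_N$. Thus $x$ is an eigenvalue exactly when $\sL_n\cap\sR_n\neq0$. The \emph{central plane} is
\[
\sC_n=\sL_n^+\cap\sR_n^+ .
\]

Lemma~\ref{lem:cone} and Birkhoff's contraction theorem \cite{Birkhoff} have two further consequences. The directions of $\alpha_n^*$ and $\beta^*_n$ converge uniformly on $I$ as $N\to\infty$. Also, up to an exponentially small error, the directions of $\alpha_n,\beta_n,\alpha_n^*,\beta_n^*$ depend only on the steps nearest to $n$. They are therefore equicontinuous in $x$, uniformly in $n$ and $N$.

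\begin{lemma}[Uniform splitting]\label{lem:split}
One has $\R^M=\sL_n^-\oplus\sC_n\oplus\sR_n^-$, with $\dim\sC_n=2$ and uniformly bounded projections. If $m_0\le n<N-m_0$ and $\sigma_n\in\sC_n$, then, for every $j$, the moduli of any two of
\[
y^{j+1}_n,\qquad s_n(j),\qquad s_{n+1}(j)
\]
have a sum comparable to $\|\sigma_n\|$.
\end{lemma}

\begin{proof}
Both $\alpha_n$ and $\alpha_n^*$ are nonnegative, and at least one of them has comparable coordinates. Hence $\langle\alpha_n^*,\alpha_n\rangle\asymp\|\alpha_n^*\|\|\alpha_n\|$. This says that $\sL_n^-$ and $\sR^+_n$ are complementary, with angle bounded below. The same holds for $\sL_n^+$ and $\sR_n^-$, and the splitting follows.

For the second assertion, transport all objects to the moment just before step $j$. The splitting holds there by the same argument. Let $v,v'$ be an orthonormal basis of the central plane. Then $\beta=t\,\alpha\wedge v\wedge v'$ with $|t|\asymp\|\beta\|/\|\alpha\|$. Since $v,v'\in\ker\alpha^*$,
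\[
t\,\langle\alpha^*,\alpha\rangle\,(e^j\wedge e^{j+1})(v,v')
=\langle\alpha^*\wedge e^j\wedge e^{j+1},\beta\rangle
=\pm\sum_S\alpha^*_S\,\beta_{S\cup\{j,j+1\}} .
\]
The sum runs over the $(q-1)$-subsets avoiding $j$ and $j+1$. The sign is the same for all $S$, because $j$ and $j+1$ are cyclically adjacent. The sum is comparable to $\|\alpha^*\|\|\beta\|$, so $|(e^j\wedge e^{j+1})(v,v')|\asymp1$. Hence $|s_n(j)|+|y^{j+1}_n|\asymp\|\sigma_n\|$. Equation \eqref{eq:row} gives the other two pairs.
\end{proof}

\subsection{Growth in the central plane}

For a box $J$, put $Z(J)=\|\Lambda^{q-1}B_J\|\,\|\Lambda^{q+1}B_J\|$ and
\[
D(J)=\frac{\|\Lambda^qB_J\|^2}{Z(J)},\qquad
D^*(J)=\frac{\|e^{[q]}\Lambda^qB_J\|^2}{Z(J)},\qquad
u_n(x)=\frac{\|\omega_n\|^2}{Z([0,n))}.
\]
The function $u_n$ is continuous and independent of $N$. It satisfies $u_0=1$ and $u_{n+1}\asymp u_n$. For $p=q=1$ it is comparable to the sum of the squares of two consecutive orthonormal polynomials.

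Let $\sigma_n$ be a solution spanning the line $\sL_n\cap\sC_n$. Let $r_n$ be a nonzero conserved functional vanishing on the hyperplane $\sL_n\oplus\sR_n^-$. At an eigenvalue of $T_N$, these are, up to scalars, the state and the functional of the two eigenvectors.

\begin{proposition}[Comparison estimates]\label{prop:compare}
For $x\in I$ and $0\le n\le N$,
\begin{equation}\label{eq:sizes}
\frac{\|\sigma_n\|^2}{\|\sigma_0\|^2}\asymp u_n\frac{\|\beta_n\|}{\|\alpha_n\|},\qquad
\frac{\|r_n\|^2}{\|r_0\|^2}\asymp u_n\frac{\|\alpha_n\|}{\|\beta_n\|},\qquad
u_nD([0,n))\gtrsim1 .
\end{equation}
For $0\le m\le n$,
\begin{equation}\label{eq:three}
u_n\,D([n-m,n+m))\lesssim\max(u_{n-m},u_{n+m})\,\max\bigl(D([n-m,n)),D([n,n+m))\bigr).
\end{equation}
If $x$ is an eigenvalue of $T_N$, then also
\begin{equation}\label{eq:right}
u_n\asymp u_N\,D^*([n,N)).
\end{equation}
\end{proposition}

\begin{proof}
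Lemma~\ref{lem:cone} gives $\|\alpha_n\|\asymp\|\Lambda^{q-1}B_{[m,n)}\|\,\|\alpha_m\|$, and similarly for $\beta$. Give $\sC_n$ the norm
\[
|v|_n=\|v\|\bigl(\|\alpha_n\|/\|\beta_n\|\bigr)^{1/2}.
\]
Define an area form on $\sC_n$ by $\alpha_n\wedge v\wedge v'=\Omega_n(v,v')\beta_n$. The transfer matrices preserve $\Omega$. By Lemma~\ref{lem:split}, $|\Omega_n|$ is comparable to the area in the norm $|\cdot|_n$. The induced maps $H_{[m,n)}:\sC_m\to\sC_n$ therefore have determinants of modulus $\asymp1$.

Since $\omega_n$ is a constant multiple of $\alpha_n\wedge\sigma_n$, one has $u_n\asymp|\sigma_n|_n^2/|\sigma_0|_0^2$. This is the first estimate in \eqref{eq:sizes}. The functional $r_n$ vanishes on $\sL_n^-\oplus\sR_n^-$. On $\sC_n$ it is a constant multiple of $\Omega_n(\sigma_n,\cdot)$. This gives the second estimate.

Up to constants, the singular values of $B_J$ are those of its three diagonal blocks in the splitting. The first block has determinant of modulus $\asymp\|\Lambda^{q-1}B_J\|$. The first two together have determinant of modulus $\asymp\|\Lambda^{q+1}B_J\|$. Up to constants, the first block thus carries the $q-1$ largest singular values, and the central block carries the next two. Hence $\|H_J\|^2\asymp D(J)$. In dimension two $\|H_J^{-1}\|\asymp\|H_J\|$, which gives the third estimate in \eqref{eq:sizes}.

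For \eqref{eq:three}, take $N\ge n+m$ and put $t_\pm=|\sigma_{n\pm m}|_{n\pm m}/|\sigma_n|_n$. In orthonormal bases whose first vectors point along $\sigma$,
\[
H_{[n-m,n)}=\begin{bmatrix}1/t_-&h_-\\0&d_-t_-\end{bmatrix},\qquad
H_{[n,n+m)}=\begin{bmatrix}t_+&h_+\\0&d_+/t_+\end{bmatrix},\qquad|d_\pm|\asymp1 .
\]
Each entry of $H_{[n,n+m)}H_{[n-m,n)}$ is bounded by a constant times $\max(t_-,t_+)$ times the larger of the two norms. Squaring proves \eqref{eq:three}.

At an eigenvalue, $r_n$ vanishes on $\sR_n$. Hence $\omega_n^*$ is a constant multiple of $\alpha_n^*\wedge r_n$, and
\[
\|\omega_n^*\|\asymp\|\Lambda^{q-1}B_{[n,N)}\|\,\|r_n\|/\|r_N\| .
\]
Inserting the second estimate of \eqref{eq:sizes} gives \eqref{eq:right}.
\end{proof}

\subsection{The spectral measures}

The initial data are explicit. The vector $\sigma_0$ spans the kernel of $\alpha_0^*$ in $\sL_0$, and $r_0$ is proportional to $\beta_0^*(e_{[q]}\wedge\cdot)$. Therefore
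\begin{equation}\label{eq:initial}
(y^j_0)_{j<q}\ \propto\ \bigl((\alpha^*_0)_{[q]\setminus\{j\}}\bigr)_{j<q},\qquad
(a_{j,0}w^{j+1}_0)_{j\ge q}\ \propto\ \bigl((\beta^*_0)_{[q]\cup\{j\}}\bigr)_{j\ge q}.
\end{equation}
By Lemma~\ref{lem:cone}, the entries of each vector have one sign and are mutually comparable. In particular, $\|\sigma_0\|\asymp|y_0^0|$ and $\|r_0\|\asymp|w^0_0|$.

\begin{theorem}[A priori inequality]\label{thm:apriori}
For $N\ge4m_0$, $0\le n\le N$, and every eigenvalue $\lambda\in I$ of $T_N$,
\begin{equation}\label{eq:apriori}
\int_Iu_n\dd\mu_N\lesssim n+1,\qquad\qquad \frac1{\mu_N(\{\lambda\})}\lesssim\sum_{l=0}^Nu_l(\lambda).
\end{equation}
Moreover, $\int_Iu_n\dd\mu\lesssim n+1$ for all $n$.
\end{theorem}

\begin{proof}
Use the normalized eigenvectors of Section~\ref{sec:finite}. By \eqref{eq:sizes} and \eqref{eq:initial},
\[
\|r_n\|\,\|\sigma_n\|\asymp\mu_N(\{\lambda\})\,u_n(\lambda).
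\]
Since $|w^0_ly^0_l|\lesssim\|r_l\|\|\sigma_l\|$ and $\sum_lw^0_ly^0_l=1$, the second inequality follows.

Let $m_0<n<N-m_0$. The coefficients of $r_n$ are bounded multiples of numbers $w^{j+1}_l$ with $l\in\{n-1,n\}$. Apply Lemma~\ref{lem:split} to $y^{j+1}_l$ together with $s_{l+1}(j)$ if $j<q$, or together with $s_l(j)$ if $j\ge q$. In either case,
\[
|w^{j+1}_l|\,\|\sigma_n\|\lesssim|w^{j+1}_ly^{j+1}_l|+|\phi^j_l|+|\phi^j_{l+1}| .
\]
Sum over $\lambda\in I$ and use \eqref{eq:sums}. The remaining values of $n$ are covered by $u_{n+1}\asymp u_n$. For the last assertion, let $N\to\infty$ on a slightly larger interval.
\end{proof}

For a sequence $X$, write $\|X\|_{(n)}=\max_{|k-n|\le M}|X_k|$.

\begin{proposition}[Generalized eigenvectors]\label{prop:XY}
There are continuous functions $X_n,Y_n$ on $(0,\infty)$ such that $X_0=Y_0=1$, $TX=xX$, $YT=xY$, and
\[
\dd E_{mn}=X_mY_n\dd\mu\quad\text{on }(0,\infty).
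\]
On $I$ they satisfy
\begin{equation}\label{eq:XY}
\|X\|_{(n)}^2\asymp u_n\frac{\|\beta_n\|}{\|\alpha_n\|},\qquad
\|Y\|_{(n)}^2\asymp u_n\frac{\|\alpha_n\|}{\|\beta_n\|}.
\end{equation}
\end{proposition}

\begin{proof}
Let $X^N=y^0$ and $Y^N=w^0$ come from $\sigma_n$ and $r_n$, normalized by $y^0_0=w^0_0=1$. By \eqref{eq:initial} their initial data converge locally uniformly as $N\to\infty$. Hence so does every entry; call the limits $X$ and $Y$. The state $\sigma_n$ and the entries of $y^0$ within distance $M$ of $n$ determine each other by uniformly bounded linear maps. The same is true of $r_n$ and $w^0$. Thus \eqref{eq:sizes} gives \eqref{eq:XY}.

The $(m,n)$ spectral measure of $T_N$ is $X^N_mY^N_n\mu_N$. It remains to show that it converges weakly to $E_{mn}$. For $i<q$ and $k<p$, let $\Psi_N^{i,k}$ have mass $\lambda y^i_0w^{M-k}_0$ at each eigenvalue $\lambda$, with the normalization of Section~\ref{sec:finite}. These masses are positive by \eqref{eq:initial}. The moments of $\Psi_N^{i,k}$ stabilize at
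\[
(U_i\cdots U_1T^lL_1\cdots L_k)_{00},\qquad l\ge0,
\]
so these measures converge weakly.

The rows $e_0^{\mathsf T}U_i\cdots U_1T^l$ form a triangular basis of the finitely supported rows. The columns $T^lL_1\cdots L_ke_0$ have the corresponding property. For large $N$, the measure $X^N_mY^N_n\mu_N$ is therefore a fixed combination of the $\Psi_N^{i,k}$ with polynomial coefficients. It converges weakly, and the limit has the moments \eqref{eq:moments}.
\end{proof}

\section{Random transfer matrices}\label{sec:random}

From now on $T$ follows model (F) or (A). This section first proves that the Lyapunov exponents are distinct. It then shows that two disjoint boxes cannot both grow too slowly at the same energy.

\subsection{Independent transfer matrices}

In model (F), put $A_n=B_n$, $\xi=e_{[q]}$ and $\xi^*=e^{[q]}$. In model (A), let $A_n$ be the companion matrix that advances $(X_{n-p},\dots,X_{n+q-1})$ by one site. Let $\xi$ be a unit $q$-vector of the subspace where the first $p$ entries vanish. Let $\xi^*$ be a unit $q$-form whose kernel is the subspace where the last $q$ entries vanish.

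In model (A), for $n\ge p$, the state $\sigma_n$ and this window are related by a linear map that is uniformly bounded together with its inverse. The map matches both boundary conditions. In both models, therefore,
\begin{equation}\label{eq:AB}
\|\Lambda^kA_J\|\asymp\|\Lambda^kB_J\|,\qquad
\|\Lambda^qA_{[0,n)}\xi\|\asymp\|\omega_n\|,\qquad
\|\xi^*\Lambda^qA_J\|\asymp\|e^{[q]}\Lambda^qB_J\| .
\end{equation}
The matrices $A_n(x)$ are independent, and identically distributed for $n\ge1$. They are affine in $x$, and their determinants do not depend on $x$. Put $\Gamma_k=\gamma_1+\dots+\gamma_k$.

\begin{proposition}[Simplicity of the Lyapunov spectrum]\label{prop:simple}
There is a finite set $\mathcal E$ such that, for $x\in(0,\infty)\setminus\mathcal E$, the Zariski closure of the group generated by the support of $A_1(x)$ contains $\mathrm{SL}_M$. For these $x$, one has $\gamma_1(x)>\dots>\gamma_M(x)$.
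\end{proposition}

\begin{proof}
Choose $A,A'$ in the support as follows. In model (F), they differ only in the pair of one factor $j$, with values $(a,b)$ and $(a',b')$ such that $a/b\ne a'/b'$. In model (A), they correspond to two values of the potential. Then
\[
A^{-1}A'=I+v\otimes\ell
\]
for a nonzero vector $v$ and a nonzero functional $\ell$. The determinant of this matrix is positive and different from $1$ in model (F), and equals $1$ in model (A).

Three facts hold for all but finitely many $x>0$:
\begin{enumerate}[label=(\alph*)]
\item the vectors $A^kv$, $k\ge0$, span $\mathbb C^M$;
\item the functionals $\ell A^k$, $k\ge0$, span the dual space;
\item the integers $k\ge1$ with $\ell(A^kv)\ne0$ have greatest common divisor $1$.
\end{enumerate}

In model (A), up to scalars, $Av$ is the last coordinate vector and $\ell$ reads off $X_n$. Facts (a) and (b) follow from the companion form. Also $\ell(A^qv)\ne0$, and $\ell(A^{q+1}v)$ vanishes for at most one $x$. This gives (c).

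In model (F), consider the recurrence on $\mathbb Z$ with the constant coefficients of $A$. A source term in the equation for $G_j$ changes the next state by a multiple of $Av$. Take any solution and replace $y^{j+1}_n$ by zero for $n>2M$. Recompute $y^{j+2},\dots,y^j$ by applying the factors cyclically. The result has the original state at $0$, vanishes far to the right, and violates only the equation for $G_j$. Since $A$ is invertible, this proves (a).

If (b) fails in model (F), then $\ker\ell$ contains an eigenvector of $A$, which is also an eigenvector of $A'$. The two recurrences then share a solution $y^i_n=c_iz^n$. No $c_i$ vanishes, since otherwise all would. Thus $a+bz=a'+b'z$. This determines $z$, and $z$ determines $x$. For (c), note that $\ell(Av)=\operatorname{tr}(A'-A)$ is a polynomial in $x$. At $x=0$ the steps are upper triangular, and this polynomial equals $a'/b'-a/b\ne0$.

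Now fix $x$ satisfying (a)--(c). Let $\mathfrak h$ be the complex Lie algebra generated by all $A^{-k}(v\otimes\ell)A^k$, $k\in\mathbb Z$. Since $A^{-1}A'$ has infinite order, $\mathfrak h$ lies in the Lie algebra of the Zariski closure.

We claim that $\mathfrak h$ acts irreducibly. Let $W\ne0$ be invariant, and put $K=\{k:v\in A^kW\}$. If $\ell(A^kW)\ne0$, then $k\in K$. Hence $K$ is nonempty by (b), and it is closed under adding any $k$ with $\ell(A^kv)\ne0$. By (c), $K$ contains all large integers. For large $k$, the space $A^kW$ then contains $v,Av,\dots,A^{M-1}v$. By (a), $W=\mathbb C^M$.

Thus $[\mathfrak h,\mathfrak h]$ is semisimple, irreducible, and normalized by the pseudo-reflection $A^{-1}A'$. By \cite[Theorem~1.4]{Katz}, such an algebra is $\mathfrak{sl}_M$ if the determinant of the pseudo-reflection is not $\pm1$. If that determinant is $1$, it is $\mathfrak{sl}_M$ or $\mathfrak{sp}_M$.

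The symplectic case can occur only in model (A). There $A$ normalizes $\mathfrak{sp}_M$, so its spectrum is invariant under $z\mapsto c/z$ for some $c$ with $c^{M/2}=\det A$. There are finitely many such $c$, independently of $x$. The spectrum of $A$ is the level set $g(z)+V=x$, where $V$ is the chosen value of the potential. Infinitely many such $x$ would force $g(c/z)\equiv g(z)$, which is excluded.

The last assertion is the theorem of Goldsheid and Margulis \cite{GM}: the Lyapunov exponents are distinct when the Zariski closure contains $\mathrm{SL}_M$.
\end{proof}

\subsection{Large deviations and resonances}

Fix $x_0\in(0,\infty)\setminus\mathcal E$ and $\varepsilon>0$. In this subsection, $\Gamma_k$ and $\gamma=2\Gamma_q-\Gamma_{q-1}-\Gamma_{q+1}$ denote the values at $x_0$.

\begin{lemma}[Locally uniform large deviations]\label{lem:ldt}
There are a compact interval $I\subset(0,\infty)$ with $x_0$ in its interior and constants $c,C>0$ such that
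\[
\mathbb P\bigl(\,\bigl|\log\|\Lambda^kA_J(x)\|-|J|\Gamma_k\bigr|>\varepsilon N\bigr)\le Ce^{-cN}
\]
for all $x\in I$, $J\subset[0,N)$ and $k\in\{q-1,q,q+1\}$. For $k=q$, the same holds for $\Lambda^qA_J\xi$ and $\xi^*\Lambda^qA_J$. In particular, $|\Gamma_k(x)-\Gamma_k|\le\varepsilon$ on $I$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:simple}, the action on $\Lambda^k\R^M$ at $x_0$ is strongly irreducible. Hence $l^{-1}\mathbb E\log\|\Lambda^kA_{[1,l+1)}\eta\|\to\Gamma_k$, uniformly over unit vectors $\eta$ \cite[Part~A, Chapter~III, Corollary~3.4]{BL}. Fix $l$ so that these averages, and the one for the operator norm, are within $\varepsilon/4$ of $\Gamma_k$. By continuity, they stay within $\varepsilon/2$ for $x$ in an interval $I$.

Split $J$ into blocks of length $l$ and a bounded remainder, which includes the site $0$ if necessary. Submultiplicativity and Hoeffding's inequality bound the upper deviations of the norm. Azuma's inequality bounds the lower deviations for any fixed vector. The same argument applies to the transposed matrices.
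\end{proof}

Call a box $J\subset[0,N)$ \emph{resonant} at $x$ if
\[
\min\bigl(\|\Lambda^qA_J(x)\xi\|,\ \|\xi^*\Lambda^qA_J(x)\|\bigr)\le e^{|J|\Gamma_q-2\varepsilon N}.
\]

\begin{lemma}[Absence of double resonances]\label{lem:res}
Almost surely, the following statements hold for all large $N$ and all $x\in I$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every box $J\subset[0,N)$ satisfies
\[
\log\|\Lambda^qA_J\|\le|J|\Gamma_q+2\varepsilon N,\qquad
\bigl|\log\|\Lambda^{q\pm1}A_J\|-|J|\Gamma_{q\pm1}\bigr|\le2\varepsilon N .
\]
\item No two disjoint boxes in $[0,N)$ are both resonant at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The squared Hilbert--Schmidt norm of $\Lambda^kA_J$ is a polynomial in $x$ of degree $O(N)$. By Markov's inequality for polynomials, its maximum on $I$ is at most twice its maximum on a fixed grid of $O(N^2)$ points. The upper bounds in (i) thus need to be checked only on that grid. By Lemma~\ref{lem:cone} and \eqref{eq:AB}, $\|\Lambda^{q\pm1}A_J(x)\|$ is comparable to a nondecreasing function of $x$. The lower bounds thus need to be checked only at the left endpoint of $I$. Lemma~\ref{lem:ldt} shows that (i) fails with probability $O(N^4e^{-cN})$.

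The set of $x\in I$ at which a box is resonant is a union of $O(N)$ closed intervals. If two such sets meet, an endpoint of a component of one belongs to the other. For disjoint boxes the two sets are independent. Condition on one box and apply Lemma~\ref{lem:ldt} to the other at each endpoint. It follows that (ii) fails with probability $O(N^5e^{-cN})$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Localization}\label{sec:loc}

The estimates of the last two sections are now combined. The first result says that, on the scale $N$, the sequence $u_n$ has only one peak.

\begin{proposition}[A single localization center]\label{prop:center}
Let $x_0,\varepsilon,I$ and $\gamma=\gamma(x_0)$ be as in Lemma~\ref{lem:ldt}. Almost surely, for all large $N$ and all $x\in I$,
\begin{equation}\label{eq:center}
u_m(x)\,u_n(x)\lesssim e^{-\gamma|m-n|+32\varepsilon N}\Bigl(\max_{l\le N}u_l(x)\Bigr)^2,\qquad 0\le m,n\le N/2 .
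\end{equation}
If $x$ is an eigenvalue of $T_N$, this holds for all $m,n\le N$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:res}(ii), the boxes resonant at $x$ intersect pairwise. Being intervals, they have a common site $k\in[0,N)$. If there are none, take $k=0$.

By Lemma~\ref{lem:res}(i) and \eqref{eq:AB}, every box satisfies $D(J)\lesssim e^{\gamma|J|+8\varepsilon N}$. Every box avoiding $k$ satisfies
\[
D(J)\ge D^*(J)\gtrsim e^{\gamma|J|-8\varepsilon N}.
\]
Since $[0,k)$ avoids $k$, one also has $u_k\gtrsim e^{\gamma k-8\varepsilon N}$. We claim that, in the stated ranges,
\[
u_n\lesssim e^{-\gamma|n-k|+16\varepsilon N}\max_{l\le N}u_l .
\]
For $n\le k$, compare $u_n\le D([0,n))$ with the lower bound for $u_k$. For $k<n\le N/2$, apply \eqref{eq:three} to the box $[k+1,2n-k-1)$. If $x$ is an eigenvalue and $k<n\le N$, then \eqref{eq:right} gives
\[
\frac{u_n}{u_{k+1}}\asymp\frac{D^*([n,N))}{D^*([k+1,N))}\lesssim e^{-\gamma(n-k)+16\varepsilon N}.
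\]
This proves the claim. Multiplying the estimates for $m$ and $n$ gives \eqref{eq:center}.
\end{proof}

\begin{theorem}[Anderson localization]\label{thm:main}
Let $T$ follow model \textup{(F)} or \textup{(A)}. The function $\gamma=\gamma_q-\gamma_{q+1}$ is continuous and positive on $(0,\infty)\setminus\mathcal E$, where $\mathcal E$ is finite and nonrandom. Almost surely the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item All the measures $E_{mn}$ are pure point, and
\begin{equation}\label{eq:expansion}
(T^k)_{mn}=\sum_{\lambda>0}\lambda^k\mu(\{\lambda\})X_m(\lambda)Y_n(\lambda),\qquad k\ge1,
\end{equation}
with absolute convergence.
\item At every atom $\lambda\in(0,\infty)\setminus\mathcal E$ of $\mu$,
\[
\lim_{n\to\infty}\frac1n\log\|X(\lambda)\|_{(n)}=\gamma_{q+1}(\lambda),\qquad
\lim_{n\to\infty}\frac1n\log\|Y(\lambda)\|_{(n)}=-\gamma_q(\lambda).
\]
\item Let $K\subset(0,\infty)\setminus\mathcal E$ be compact, and put $\gamma_K=\min_K\gamma$. For every $\delta>0$ there is a finite random constant $C$ such that
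\[
\sum_{\lambda\in K}\bigl|E_{mn}(\{\lambda\})E_{nm}(\{\lambda\})\bigr|^{1/2}\le Ce^{\delta(m+n)}e^{-\gamma_K|m-n|/2},\qquad m,n\ge0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Positivity and continuity of $\gamma$ follow from Proposition~\ref{prop:simple} and Lemma~\ref{lem:ldt}. Only countably many triples $(x_0,\varepsilon,I)$ are used below, so the almost sure statements hold for all of them simultaneously.

\emph{Point spectrum.} Take $\varepsilon=\gamma/128$, where $\gamma=\gamma(x_0)$. The interiors of countably many of the resulting intervals $I$ cover $(0,\infty)\setminus\mathcal E$. Fix one of them. For $R\ge1$, let $S_N$ be the set of eigenvalues $\lambda\in I$ of $T_N$ such that
\[
u_n(\lambda)\le R(n+1)^3\qquad(0\le n\le N).
\]
The first inequality in \eqref{eq:apriori} gives $\mu_N(I\setminus S_N)\lesssim1/R$.

Let $\lambda\in S_N$. Apply \eqref{eq:center} with $m=0$, at scale $2n$ if $n\le N/2$ and at scale $N$ otherwise. For $n_0\le n\le N$ this yields
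\[
u_n(\lambda)\lesssim R^2n^6e^{-\gamma n/2},
\]
where $n_0$ is random but independent of $N$ and $\lambda$. Hence $\sum_{n\le N}u_n(\lambda)$ is bounded independently of $N$ and $\lambda$. By the second inequality in \eqref{eq:apriori}, every point of $S_N$ has mass at least $1/C_R$, with $C_R$ independent of $N$. Thus $S_N$ has at most $C_R$ points.

On $I$, the measure $\mu_N$ is therefore the sum of at most $C_R$ atoms and a measure of mass $O(1/R)$. Pass to weak limits along a subsequence. The continuous part of $\mu$ in the interior of $I$ has mass $O(1/R)$, and so it vanishes. Since $\mathcal E\cup\{0\}$ is finite, $\mu$ is pure point. Proposition~\ref{prop:XY} and \eqref{eq:moments} now give (i).

\emph{Exponential rates.} For each rational $\varepsilon>0$, cover $(0,\infty)\setminus\mathcal E$ by the interiors of countably many intervals from Lemma~\ref{lem:ldt}. Let $\lambda\in I$ be an atom. Theorem~\ref{thm:apriori} gives $u_n(\lambda)\lesssim(n+1)/\mu(\{\lambda\})$. By \eqref{eq:center} with $m=0$ and $N=2n$,
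\[
\limsup_{n\to\infty} n^{-1}\log u_n(\lambda)\le-\gamma(x_0)+64\varepsilon .
\]
The last estimate in \eqref{eq:sizes} shows that the lower limit is at least $-\gamma(x_0)-8\varepsilon$. By Lemma~\ref{lem:res}(i), every limit point of $n^{-1}\log(\|\beta_n\|/\|\alpha_n\|)$ is within $4\varepsilon$ of $(\gamma_q+\gamma_{q+1})(x_0)$. The exponents at $x_0$ and at $\lambda$ differ by $O(\varepsilon)$. Letting $\varepsilon\to0$ and using \eqref{eq:XY} proves (ii).

\emph{The correlator.} By \eqref{eq:XY}, $|X_mY_nX_nY_m|\lesssim u_mu_n$. Take $N=\max(2m,2n,N_0)$, with a random $N_0$ beyond which \eqref{eq:center} holds. By \eqref{eq:center} and Theorem~\ref{thm:apriori}, the sum over $\lambda\in I$ is at most a constant times
\[
e^{-\gamma(x_0)|m-n|/2+16\varepsilon N}\sum_{l\le N}\int_Iu_l\dd\mu\lesssim N^2e^{-\gamma(x_0)|m-n|/2+16\varepsilon N}.
\]
Cover $K$ by finitely many intervals, with $\varepsilon$ small compared with $\delta$. This proves (iii).
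\end{proof}

Model (F) includes stochastic factors: take $a_{j,n}+b_{j,n}=1$, except that $b_{j,0}=1$ for $j\ge q$. The result is a Markov chain of the kind studied in \cite{BFMMarkov}, placed in a random environment.

\begin{corollary}[Random walks with bounded jumps]
Suppose that the factors in model \textup{(F)} are stochastic. For almost every environment, the Karlin--McGregor representation of the transition probabilities is the discrete series \eqref{eq:expansion}. No reversibility is required. \qed
\end{corollary}

\section{Density of the atoms and natural boundaries}\label{sec:support}

This section shows that long, nearly constant stretches of coefficients create atoms. For symmetric matrices this would follow from interlacing. Here the central plane provides a substitute.

\subsection{Counting eigenvalues}

For a compact interval $I\subset(0,\infty)$, let $\nu(J)$ be the number of eigenvalues of $T_J$ in $I$.

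\begin{lemma}[Joining two boxes]\label{lem:join}
There is $C_0=C_0(p,q,\kappa,I)>0$ such that adjacent boxes $J,J'$ of length at least $4m_0$ satisfy
\[
\nu(J\cup J')\ge\nu(J)+\nu(J')-C_0 .
\]
\end{lemma}

\begin{proof}
Take $J=[0,n)$ and $J'=[n,N)$, and omit the subscript $n$ from the objects of Section~\ref{sec:plane}. The eigenvalues of $T_N$ are the points $x$ at which the lines $\sL\cap\sC$ and $\sR\cap\sC$ coincide.

Define two charts on $\sC$. For the left chart, project along $\sL^-$ onto the span of $e_{q-1},\dots,e_{M-1}$. For the right chart, project along $\sR^-$ onto the span of $e_0,\dots,e_q$. In each case, keep the coordinates $q-1$ and $q$. Relative to the area form $\Omega$, the two charts have determinants
\[
\frac{\beta_{[q+1]}}{\alpha_{[q-1]}}>0,\qquad
\frac{\alpha^*_{[q-1]}\,\langle\beta^*,\beta\rangle}{\beta^*_{[q+1]}\,\langle\alpha^*,\alpha\rangle}>0 .
\]
The change of chart therefore preserves orientation. It and its inverse are uniformly bounded and equicontinuous in $x$, because they depend continuously on the directions of $\alpha,\beta,\alpha^*,\beta^*$.

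Let $\zeta^-$ be the ratio $\sigma(q-1)/\sigma(q)$ for $\sL\cap\sC$ in the left chart. Let $\zeta^+$ be the same ratio for $\sR\cap\sC$ in the right chart. Solve the equations on $J$ with the single source $s_n(q-1)$, and on $J'$ with the single source $s_n(q)$. This gives
\[
\frac1{\zeta^-(x)}=b_{q-1,n-1}\sum_\lambda\frac{x\,P_{n-1,n-1}(\lambda)}{x-\lambda},\qquad
\zeta^+(x)=a_{q,n}\int\frac{\dd\Psi^{q-1,p-1}_{J'}(t)}{x-t}.
\]
Here $P(\lambda)$ are the spectral projections of the cyclic product $U_q\cdots U_1L_1\cdots L_p$ of the factors restricted to $J$. Their last diagonal entries are nonzero, and they are positive by Lemma~\ref{lem:trace} applied in reversed order. The measure $\Psi^{q-1,p-1}_{J'}$ is the one from the proof of Proposition~\ref{prop:XY}, formed for $T_{J'}$. It has a positive mass at each eigenvalue.

As $x$ crosses $I$, the point $\zeta^-$ thus moves around the projective line in the increasing direction and makes at least $\nu(J)-1$ turns. The point $\zeta^+$ makes at least $\nu(J')-1$ turns in the opposite direction. The change of chart alters the number of turns by a bounded amount. Hence the two lines coincide at least $\nu(J)+\nu(J')-C_0$ times.
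\end{proof}

\subsection{The support of the spectral measure}

In model (F), call a Laurent polynomial \emph{admissible} if it has the form
\[
f(z)=\prod_{j<q}(a_j+b_jz)\prod_{j\ge q}(a_j/z+b_j),
\]
with $(a_j,b_j)$ in the support of the $j$th law. In model (A), the admissible symbols are $f=g+V$, with $V$ in the support of the potential.

The Toeplitz matrix of an admissible symbol is a local limit of blocks of $T$. It is therefore TN, and its sections have nonnegative eigenvalues. By the theorems of Schmidt--Spitzer, Hirschman and Ullman \cite[Chapter~11]{BG}, their eigenvalue distributions converge to a probability measure $\vartheta_f$ whose support is a nondegenerate interval. The $k$th moment of $\vartheta_f$ is the constant term of $f^k$.

\begin{theorem}[Dense point spectrum]\label{thm:support}
Almost surely, the atoms of $\mu$ are dense in $\supp\vartheta_f$ for every admissible $f$. The Weyl matrix has no meromorphic continuation across any part of these intervals.
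\end{theorem}

\begin{proof}
Let $I\subset(0,\infty)$ be a compact interval with rational endpoints whose interior meets $\supp\vartheta_f$. Consider a box $J$ of length $m$ on which the random coefficients are within $\delta$ of those defining $f$. As $m\to\infty$ and $\delta\to0$, the numbers $m^{-1}\operatorname{tr}T_J^k$ tend to the moments of $\vartheta_f$. Fix $m\ge4m_0$ and $\delta$ so that every such box has $\nu(J)\ge3C_0$.

By the law of large numbers, for some $c>0$ and all large $N$, the box $[0,N)$ contains at least $cN$ such boxes separated from each other and from the ends by gaps of length at least $4m_0$. Each requires at most two applications of Lemma~\ref{lem:join}. Hence $\nu([0,N))\ge cC_0N$.

By Lemma~\ref{lem:trace} and the weak convergence in Proposition~\ref{prop:XY}, $\theta_N=N^{-1}\sum_{k<N}E_{kk}$ is a probability measure. Each of its moments differs by $O(1/N)$ from that of the eigenvalue distribution of $T_N$. The two sequences of measures thus have the same weak limit points, and each limit point charges $I$. On $(0,\infty)$, every $\theta_N$ is supported in $\supp\mu$. Therefore $I$ meets $\supp\mu$.

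Since $\mu$ is pure point, its atoms are dense in $\supp\vartheta_f$. At each atom, the Stieltjes transform of $\mu$ is unbounded along the vertical direction. A meromorphic function cannot have a dense set of poles in an interval. This transform is a constant multiple of the first entry of the Weyl matrix, which proves the second assertion.
\end{proof}

\begin{corollary}[Identically distributed coefficients]\label{cor:interval}
Let $b_{j,n}=1$, and let the $a_{j,n}$ be independent with a common nonconstant law, compactly supported in $(0,\infty)$ and with maximum $c$. Almost surely, $\mu$ is pure point and
\[
\supp\mu=[0,x_*],\qquad x_*=\frac{c^qM^M}{p^pq^q}.
\]
\end{corollary}

\begin{proof}
The symbol $f=(z+c)^M/z^p$ is admissible. For $z>0$, the vector $v=(z^n)_{n<N}$ satisfies $T_Nv\le f(z)v$ entrywise. Hence all eigenvalues of $T_N$ are at most $\min_{z>0}f(z)=x_*$, and $\supp\mu\subset[0,x_*]$.

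Let $t_1\le\dots\le t_M$ list the numbers $1/p,\dots,p/p,1/q,\dots,q/q$. By the multiplication formula for factorials, the moments of $\vartheta_f$ are
\[
c^{qk}\binom{Mk}{pk}=x_*^k\prod_{i=1}^M\frac{(i/M)_k}{(t_i)_k}.
\]
At most $Mt$ of the $t_i$ lie in $(0,t]$, so $t_i\ge i/M$. The inequality is strict for $i=1$. Each quotient is thus the moment sequence of a beta variable or of the constant $1$, and at least one beta variable occurs. It follows that $\supp\vartheta_f=[0,x_*]$. Apply Theorems~\ref{thm:main} and~\ref{thm:support}.
\end{proof}

\section{Conclusions}

Total positivity can take the place of self-adjointness in the proof of one-dimensional localization.

\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item For every uniform PBF, the nonnegative partial traces and the central plane give a polynomial bound on the product of the right and left generalized eigenvectors.
\item Randomness in a single factor makes the entire matrix of orthogonality measures pure point, for all bandwidths and without regularity of the law. The same holds for a weak random potential added to a non-symmetrizable totally nonnegative Toeplitz matrix with simple symbol zeros.
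\item The Weyl matrix, and hence the function represented by the matrix continued fraction of \cite{Manas}, then has natural boundaries on the positive axis.
\end{enumerate}

Several questions remain. The proof uses upper and lower bounds on the factor entries, so it does not cover gamma-distributed coefficients. No decay is asserted at the finitely many exceptional energies, and the estimates are not uniform as $x\to0$, where Dyson's chain has a singular density of states. It would also be natural to determine the local eigenvalue statistics of $T_N$, and to decide how much of Kotani's theory survives for general ergodic factors.

\end{document}
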